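\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\RR{{\mathcal R}}
\def\LL{{\mathfrak L}}
\newcommand{\ctimes}{\mathbin{\widehat\otimes}}

\begin{document}

\title[On Kropholler's problem for pro-$p$ groups]{On Kropholler's problem for abelian-by-nilpotent-by-analytic pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kropholler asked whether a solvable pro-$p$ group of type $FP_\infty$ has finite rank. We prove this for every pro-$p$ group $G$ with normal subgroups $C\leq B\leq N$ such that $G/N$ has finite rank, $N/B$ is nilpotent, $B/C$ is abelian and $N$ acts nilpotently on $C$, provided that the torsion of $N/B$ or of $B/C$ has finite exponent. More precisely, if $G/N$ has dimension $d$, then type $FP_{d+1}$ already forces $N$ to be finitely generated. The main tool is an inequality of Golod--Shafarevich type in higher homological degree, which holds without any solvability assumption.
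\end{abstract}
\maketitle

\section*{Introduction}

We fix a prime $p$ and put $k=\FF_p$. All groups are pro-$p$ groups, modules are profinite, subgroups and submodules are closed, and generation is topological. We write $H_i(G)$ for the continuous homology $H_i(G,k)$. The lower and the upper central series are denoted by $\gamma_i(G)$ and $\zeta_i(G)$.

A pro-$p$ group $G$ is of type $FP_m$ if $H_i(G)$ is finite for $i\leq m$, and of type $FP_\infty$ if this holds for all $i$. It has finite rank if the numbers of generators of its subgroups are bounded, or equivalently if it is $p$-adic analytic \cite{DDMS}. Groups of finite rank are of type $FP_\infty$. The converse for solvable groups is Open Question 6.12.1 in the book of Ribes and Zalesskii \cite{RZ}.

\medskip
{\bf Problem} (Kropholler): {\it Does every solvable pro-$p$ group of type $FP_\infty$ have finite rank?}
\medskip

The corresponding statement for discrete groups is a theorem of Kropholler \cite{Kropholler}. For pro-$p$ groups, the metabelian case follows from the work of King \cite{King} and Kochloukova \cite{Kochloukova} on metabelian groups of type $FP_m$. Corob Cook \cite[Th.~8.9]{CorobCook} treats virtually torsion-free groups by a profinite version of Kropholler's hierarchy. We do not use his results, and our groups may have infinite torsion subgroups. Kochloukova and Pinto \cite{KP} bound the homology of nilpotent-by-abelian pro-$p$ groups, with the finiteness condition imposed on a metabelian quotient. In degree two there is a theorem of Wilson \cite[Cor.~A]{Wilson}, based on the Golod--Shafarevich inequality: if $G$ is solvable of type $FP_2$ and $G/N\cong\ZZ_p$, then $N$ is finitely generated.

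We do not solve the problem for all solvable groups. We solve it for a class of groups of unbounded derived length, and for this class we extend Wilson's theorem to quotients of every dimension.

A group has {\bf bounded torsion} if the orders of its elements of finite order are bounded. We call a group $N$ {\bf admissible} if it has normal subgroups $C\leq B$ such that
\begin{enumerate}
\item $N/B$ is nilpotent;
\item $B/C$ is abelian;
\item $C\leq\zeta_i(N)$ for some finite $i$;
\item at least one of $N/B$ and $B/C$ has bounded torsion.
\end{enumerate}
None of these groups is assumed to be finitely generated, and no extension is assumed to split.

\medskip
{\bf Theorem.} {\it Let $N$ be an admissible normal subgroup of a pro-$p$ group $G$ such that $G/N$ is $p$-adic analytic of dimension $d$. If $G$ is of type $FP_{d+1}$, then $N$ is finitely generated. If $G$ is of type $FP_\infty$, then $G$ has finite rank.}
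\medskip

See Theorems \ref{theorem_fg} and \ref{theorem_rank}. In general $d+1$ cannot be replaced by $d$ (Remark \ref{remark_sharp}). Condition (4) holds automatically when $N$ is metabelian modulo a term of its upper central series. We obtain the following consequence.

\medskip
{\bf Corollary.} {\it A pro-$p$ group $G$ of type $FP_\infty$ has finite rank in each of the following cases:
\begin{itemize}
\item $G$ is abelian-by-nilpotent-by-(finite rank) and has bounded torsion;
\item $[G''',G',\dots,G']=1$ for some number of entries $G'$.
\end{itemize}}
\medskip

The proof compares two estimates for the action of $N$ on the homology of its open normal subgroups $V$. The first is valid for all groups. Let $D_w(N)=\prod_{ip^j\geq w}\gamma_i(N)^{p^j}$ be the Zassenhaus filtration.

\medskip
{\bf Proposition.} {\it Let $G$ be of type $FP_{d+1}$, let $G/N$ be analytic of dimension $d$, and suppose that $N$ is not finitely generated. Then there is $n\leq d$ with the following property. If $X$ is normal in $N$ and the $L$-th power of its augmentation ideal annihilates $H_n(V)$, then the order of the image of $X$ in $N/VD_w(N)$ is bounded in terms of $L$ and $w$, independently of $X$ and $V$.}
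\medskip

This is Proposition \ref{prop_GS}. The second estimate produces, in an admissible group, a subgroup $X$ that violates this bound. As in \cite[\S3]{Ivanov} for groups of finite rank, we use spectral sequences to carry a bound that is independent of the subgroup along a normal series. Here the quantity being bounded is the length of an action.

Section \ref{section_actions} contains lemmas about nilpotent actions on homology. Section \ref{section_nilpotent} deals with infinitely generated nilpotent pro-$p$ groups and their modules. The Proposition is proved in Section \ref{section_GS}, and the Theorem and the Corollary in Section \ref{section_main}.

\section{Lemmas about nilpotent actions}\label{section_actions}

A group $X$ acts on a $k$-vector space $Y$ with {\bf length} at most $L$ if
$$(x_1-1)\cdots(x_L-1)Y=0\qquad\text{for all }x_1,\dots,x_L\in X.$$
The action is {\bf nilpotent} if such an $L$ exists. Length does not increase on subquotients, and it is subadditive in extensions.

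We use the following facts from \cite{DDMS}. If $K$ has finite rank, then $\ZZ_p[[K]]$ is Noetherian and $K$ has an open uniform subgroup. If $K$ is uniform of dimension $d$, then the graded ring of $k[[K]]$ with respect to the powers of the maximal ideal is a polynomial ring in $d$ variables. A finitely generated nilpotent group has finite rank.

\begin{Lemma}\label{lemma_up}
Let $X$ and $V_1\trianglelefteq V$ be subgroups of a group $G$, and let $Y$ be a $k[[G]]$-module. Assume that $X$ normalises $V$ and $V_1$ and that $[X,V]\leq V_1$. If $X$ acts with length at most $L$ on $H_t(V_1,Y)$ for all $t\leq n$, then it acts with length at most $(n+1)L$ on $H_t(V,Y)$ for all $t\leq n$.
\end{Lemma}
\begin{proof}
The spectral sequence $H_s(V/V_1,H_t(V_1,Y))\Rightarrow H_{s+t}(V,Y)$ is $X$-equivariant. Since $X$ centralises $V/V_1$, it acts on the second page through the coefficients only. So it acts with length at most $L$ on each term with $t\leq n$.
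\end{proof}

\begin{Corollary}\label{cor_nilpotent_action}
Let $B$ and $V$ be normal subgroups of $N$, where $B$ is nilpotent of class $c$. Then $B$ acts on $H_n(V)$ with length at most $(n+1)^{c+1}$.
\end{Corollary}
\begin{proof}
The group $B$ centralises each factor of the series $V\geq V\cap\gamma_1(B)\geq\dots\geq V\cap\gamma_{c+1}(B)=1$.
\end{proof}

\begin{Lemma}\label{lemma_noetherian}
Let $Y$ be a Noetherian module over a profinite $k$-algebra $\RR$, and let a group $Z$ act on $Y$ by $\RR$-automorphisms. Let $Z_1\leq Z$ be a subgroup of finite rank that contains $[Z,Z]$. Then for every $n$ there is a subgroup $Z_0$ of finite rank, with $Z_1\leq Z_0\leq Z$, such that $Z$ acts nilpotently on $H_t(Z_0,Y)$ for all $t\leq n$. Every larger subgroup of finite rank has the same property.
\end{Lemma}
\begin{proof}
The last assertion follows from Lemma \ref{lemma_up}.

First let $Z_1=1$, so that $Z$ is abelian. Call a module \emph{good} if a subgroup $Z_0$ as in the statement exists. Modules with trivial action are good. Since $Z_0$ may be enlarged, the long exact sequence shows that an extension of good modules is good. By Noetherian induction we may assume that $Y/Y'$ is good for every non-zero $Z$-stable $\RR$-submodule $Y'$. We may also assume that $x=z-1$ is non-zero on $Y$ for some $z\in Z$. Then $Y/xY$ is good.

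If $x$ is not injective, then $xY\cong Y/\ker x$ is good too, and so $Y$ is good. If $x$ is injective, choose $Z_0$ for $Y/xY$ so that $z\in Z_0$. Then $x$ induces the zero map on $H_*(Z_0,Y)$. The exact sequence $0\to Y\xrightarrow{x}Y\to Y/xY\to0$ therefore embeds $H_t(Z_0,Y)$ in $H_t(Z_0,Y/xY)$. Again $Y$ is good.

In the general case $k$ has a resolution by finitely generated free $k[[Z_1]]$-modules. Hence $\bigoplus_{t\leq n}H_t(Z_1,Y)$ is a Noetherian $\RR$-module. Apply the first case to the action of $Z/Z_1$ on this module, and let $Z_0/Z_1$ be the resulting subgroup. The spectral sequence of $Z_1\trianglelefteq Z_0$ completes the proof.
\end{proof}

Let $E_1,\dots,E_r$ be profinite $k$-vector spaces. A {\bf monomial} of degree $b$ in them is a completed tensor product of completed exterior powers $\Lambda^iE_l$ and divided powers $\Gamma^iE_l$, with positive exponents $i$ whose sum is $b$. The only monomial of degree $0$ is $k$.

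\begin{Lemma}\label{lemma_monomial}
Let $K$ have finite rank, let $E_1,\dots,E_r$ be finitely generated $k[[K]]$-modules, and let $\Psi$ be a monomial in them. Then $\Psi$ is a Noetherian module over a profinite $k$-algebra $\RR$, in such a way that $K$-automorphisms of $E_1,\dots,E_r$ induce $\RR$-automorphisms of $\Psi$.
\end{Lemma}
\begin{proof}
We may assume that $K$ is uniform. Let $b$ be the degree of $\Psi$, and let $\RR=k[[K^b]]^{\Sigma_b}$ be the ring of invariants of the symmetric group. The ring $k[[K]]$ has a topological basis compatible with its filtration. The tensor products of the basis elements form a basis of $k[[K^b]]$ that is permuted by $\Sigma_b$. Thus
$${\rm gr}\,\RR=({\rm gr}\,k[[K^b]])^{\Sigma_b}.$$
By Noether's theorem on invariants of finite groups, this ring is Noetherian and ${\rm gr}\,k[[K^b]]$ is finite over it. By completeness $\RR$ is Noetherian and $k[[K^b]]$ is a finitely generated $\RR$-module.

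Put $E=\bigoplus E_l$. Then $E^{\ctimes b}$ is a Noetherian $\RR$-module. The action of $\RR$ commutes with $\Sigma_b$ and with $K$-endomorphisms of each tensor factor, in particular with the projections onto the $E_l$. Now $\Gamma^i$ is the intersection of the kernels of $1-\sigma$ on the $i$-th tensor power, where $\sigma$ runs over the adjacent transpositions, and $\Lambda^i$ is the quotient by the sum of these kernels. So $\Psi$ is an $\RR$-subquotient of $E^{\ctimes b}$, with the required compatibility.
\end{proof}

\section{Nilpotent pro-$p$ groups and their modules}\label{section_nilpotent}

A subgroup of a group $N$ is called {\bf thin} in $N$ if its image in $N/D_w(N)$ is finite for every $w$. The image of a thin subgroup in a quotient of $N$ is thin. The group $N/D_w(N)$ is nilpotent of finite exponent, so its finitely generated subgroups are finite.

Let $P$ be nilpotent of class at most $c$. We need two standard facts.
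\begin{itemize}
\item[(N1)] The commutator $[x^{p^{m+c}},y]$ is a product of $p^m$-th powers of elements of the normal closure of $[x,y]$.
\item[(N2)] For every $m$ there is $w$ such that every element of $D_w(P)$ is a $p^m$-th power.
\end{itemize}
The first is the Hall--Petrescu formula applied to $x$ and $[x,y]$, since $p^m$ divides $\binom{p^{m+c}}{i}$ for $1\leq i\leq c$. For the second, every product of $p^{mc(c+1)/2}$-th powers in $P$ is a $p^m$-th power \cite[Ch.~6]{Segal}, the set of $p^m$-th powers is compact, and $D_w(P)\leq P^{p^j}$ for $w\geq cp^j$.

\subsection{Lemmas about groups with bounded torsion}

\begin{Lemma}\label{lemma_thin_fg}
Let $X$ be a thin normal subgroup of a nilpotent group $P$. If $P/X$ has bounded torsion, then $X$ is finitely generated.
\end{Lemma}
\begin{proof}
Factoring out the Frattini subgroup of $X$, we may assume that $X^p=1$. Let $p^e$ annihilate the torsion of $P/X$. Choose $w$ so that each element of $D_w(P)$ has the form $x^{p^{e+1}}$. If such an element lies in $X$, then $x^{p^e}\in X$, and the element is trivial. So $X$ embeds in $P/D_w(P)$ and is finite.
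\end{proof}

\begin{Lemma}\label{lemma_centre}
If a nilpotent group $P$ has bounded torsion, then so does $P/\zeta_i(P)$ for every $i$.
\end{Lemma}
\begin{proof}
It suffices to take $i=1$. Let the torsion subgroup $T$ have exponent $p^e$, and suppose that $x$ has finite order modulo the centre. Centralisers in the torsion-free nilpotent group $P/T$ are isolated, so $[x,y]\in T$ for all $y$. By (N1), $x^{p^{e+c}}$ is central.
\end{proof}

\begin{Lemma}\label{lemma_directions}
Let $P$ be a nilpotent group with bounded torsion that is not finitely generated, and let $K\leq P$ be finitely generated. Then there are a normal subgroup $S$ of finite rank and a subgroup $Z$ such that
$$[Z,P]\leq S,\qquad [Z,S]=[Z,K]=1,$$
and $Z$ is not thin in $P$.
\end{Lemma}
\begin{proof}
Write $\zeta_j=\zeta_j(P)$. Let $i$ be minimal such that $\zeta_i$ is not finitely generated, and put $S=\zeta_{i-1}$. By Lemmas \ref{lemma_thin_fg} and \ref{lemma_centre}, $\zeta_i$ is not thin. Let $y_1,\dots,y_m$ generate $KS$, and put
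$$Z^{(j)}=\{z\in\zeta_i\mid [z,KS]\leq\zeta_j\},\qquad 0\leq j\leq i-1.$$
Then $Z^{(i-1)}=\zeta_i$. For $j\geq1$ the map $z\mapsto([z,y_l])_l$ embeds $Z^{(j)}/Z^{(j-1)}$ in the finitely generated abelian group $(\zeta_j/\zeta_{j-1})^m$. Hence $\zeta_i$ is generated by $Z=Z^{(0)}$ and finitely many further elements. If $Z$ were thin, then $\zeta_i$ would be thin as well.
\end{proof}

\subsection{Lemmas about modules}

Let $P$ be nilpotent. A $k[[P]]$-module is called {\bf bounded} if it is finitely generated over $k[[K]]$ for some finitely generated subgroup $K\leq P$. It is called {\bf small} if it has a finite series of submodules in which each factor is bounded or has trivial action. Factors with trivial action may be infinite. Since $k[[K]]$ is Noetherian, subquotients of small modules are small.

\begin{Lemma}\label{lemma_faithful}
A nilpotent group $P$ with a faithful bounded module $E$ has bounded torsion.
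\end{Lemma}
\begin{proof}
Let $T$ be the torsion subgroup, and put $T_j=T\cap\zeta_j(P)$. For $z\in T_1$ the subspace $(z-1)E$ is a submodule of the Noetherian $k[[K]]$-module $E$. So there are $z_1,\dots,z_m\in T_1$ such that $(z-1)E\subseteq\sum_l(z_l-1)E$ for all $z\in T_1$. The operators $z_l-1$ commute and are nilpotent, so for some $L$ all products of $L$ of them vanish. As they commute with $z$, we get $(z-1)^LE=0$. Thus $T_1^{p^e}=1$ whenever $p^e\geq L$.

For $x\in T_{j+1}$ and $y\in P$ we have $[x,y]\in T_j$ and $[x^{p^e},y]\equiv[x,y]^{p^e}$ modulo $\zeta_{j-1}(P)$. By induction every $T_{j+1}/T_j$ has exponent dividing $p^e$.
\end{proof}

For a $k[[P]]$-module $Y$ we denote by $Y_j$ the closure of $I^jY$, where $I$ is the augmentation ideal.

\begin{Lemma}\label{lemma_PBW}
Let $\gamma_a(P)=1$ and let $Y$ be a $k[[P]]$-module. Assume that for every $j$ the module $Y/Y_j$ has an open subspace annihilated by $I^a$. Then $Y_{2a}$ is bounded. In particular, $Y$ is small.
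\end{Lemma}
\begin{proof}
Put $\mathcal Y_j=Y_j/Y_{j+1}$. The elements $x-1$, for $x\in P$, induce operators of degree one on $\bigoplus\mathcal Y_j$. Let $\mathfrak U=\bigoplus\mathfrak U_j$ be the associative algebra and $\LL=\bigoplus\LL_j$ the Lie algebra that they generate, both taken without topology. The space $\LL_j$ is spanned by operators induced by elements $g-1$ with $g\in\gamma_j(P)$. Hence $\LL_j=0$ for $j\geq a$.

By the hypothesis applied to $Y/Y_{j+a+1}$, the annihilator $\mathcal Y_j^0$ of $\mathfrak U_a$ in $\mathcal Y_j$ has finite codimension. It is annihilated by $\mathfrak U_i$ for all $i\geq a$. Let $v_1,\dots,v_r$ span a complement of $\mathcal Y_0^0$ in $\mathcal Y_0$. Then $\sum_l\mathfrak U_jv_l$ is dense in $\mathcal Y_j$ for $j\geq a$. Put
$$\LL_i^0=\{y\in\LL_i\mid yv_l\in\mathcal Y_i^0\text{ for all }l\}.$$
The space $\LL^0=\bigoplus\LL_i^0$ has finite codimension in $\LL$. Extend a homogeneous basis of $\LL^0$ to a homogeneous basis of $\LL$ by a finite set $\Theta$, and order this basis so that $\Theta$ comes first.

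The ordered monomials in the basis span $\mathfrak U$. An ordered monomial of degree $j\geq2a$ that involves an element of $\LL^0$ has the form $uy$, where $y\in\LL_i^0$, $i<a$ and $u\in\mathfrak U_{j-i}$. It annihilates every $v_l$. Therefore, for $j\geq2a$, the space $\mathcal Y_j$ is spanned by the finitely many monomials of degree $j$ in $\Theta$ applied to the $v_l$.

The set $\Theta$ lies in the Lie algebra generated by finitely many operators $x_1-1,\dots,x_m-1$. Let $K=\langle x_1,\dots,x_m\rangle$, and let $Y'$ be the $k[[K]]$-submodule generated by lifts of the $v_l$. We have shown that $Y_j\subseteq Y'+Y_{j+1}$ for $j\geq2a$. Since $Y'$ is closed and $\bigcap Y_j=0$, compactness gives $Y_{2a}\subseteq Y'$. As $k[[K]]$ is Noetherian, $Y_{2a}$ is finitely generated over it.
\end{proof}

\section{A Golod--Shafarevich inequality in higher degree}\label{section_GS}

Throughout this section $G$ is of type $FP_{d+1}$, and $N$ is a normal subgroup that is {\bf not finitely generated} and such that $Q=G/N$ is analytic of dimension $d$. Replacing $G$ by an open subgroup that contains $N$, we assume that $Q$ is uniform.

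\subsection{Multiplicities}

Let $\Omega=k[[Q]]$, with maximal ideal $\mathfrak m$, and let $Y$ be a finitely generated $\Omega$-module. For large $j$ the number $\dim_kY/\mathfrak m^jY$ is a polynomial in $j$ of degree $\delta(Y)\leq d$, where we put $\delta(0)=0$. Thus $\delta(Y)=0$ exactly when $Y$ is finite. For fixed $\delta$, the modules with $\delta(Y)\leq\delta$ are closed under subquotients and extensions, and on them the multiplicity
$$e(Y)=\lim_{j\to\infty}j^{-\delta}\dim_kY/\mathfrak m^jY$$
is additive in short exact sequences. This is the usual Hilbert--Samuel theory. It applies because $\Omega$ is complete and ${\rm gr}\,\Omega$ is a polynomial ring, so that good filtrations induce good filtrations on submodules \cite{LvO}.

For a finite $k[[G]]$-module $W$ we put $T_i(W)=H_i(N,W)$. For $i\leq d+1$ this is a finitely generated $\Omega$-module, as observed by King \cite{King}. Indeed, it can be computed from a free $k[[G]]$-resolution of $k$ that is finitely generated in degrees at most $d+1$, and so it is a subquotient of a finite sum of copies of $\Omega\otimes W$.

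Let $\delta_i=\delta(H_i(N))$. We have $\delta_0=0<\delta_1$, because $N$ is not finitely generated. All the $\delta_i$ are at most $d$. Hence there is $n$, with $1\leq n\leq d$, such that
$$\delta_{n-1}<\delta_n,\qquad\delta_{n+1}\leq\delta_n.$$
We fix this $n$, take multiplicities with $\delta=\delta_n$, and put
$$g=e(H_n(N))>0,\qquad h=e(H_{n+1}(N)).$$
All composition factors of $W$ are trivial. The long exact sequence therefore gives
\begin{equation}\label{eq_neighbours}
e(T_{n-1}(W))=0,\qquad e(T_{n+1}(W))\leq h\dim W.
\end{equation}
If $N$ acts trivially on $W$, then $T_n(W)=H_n(N)\otimes W$, and
\begin{equation}\label{eq_trivial}
e(T_n(W))=g\dim W.
\end{equation}

\subsection{The inequality}

\begin{Proposition}\label{prop_GS}
For all positive integers $L$ and $w$ there is a number $s(L,w)$ with the following property. Let $V$ and $X$ be normal subgroups of $N$, with $V$ open. If $X$ acts on $H_n(V)$ with length at most $L$, then the image of $X$ in $N/VD_w(N)$ has order at most $p^{s(L,w)}$.
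\end{Proposition}
\begin{proof}
Put $P=N/V$, and let $\bar X$ be the image of $X$ in $P$. Let $I$ be the augmentation ideal of $kP$. Let $u_1,\dots,u_m$ be all the products of $L$ elements $x-1$ with $x\in\bar X$. Since $\bar X$ is normal, $\mathfrak a=\sum_lkP\cdot u_l$ is the $L$-th power of the ideal generated by these elements $x-1$. Put
$$a_j=\dim I^j/I^{j+1},\qquad b_j=\dim\,(I^j+\mathfrak a)/(I^{j+1}+\mathfrak a).$$
We first prove that
\begin{equation}\label{eq_GS}
g\,b_j\geq g\,a_j-h\,(a_0+\dots+a_{j-1})\qquad\text{for all }j\geq0.
\end{equation}

Choose an open normal subgroup $U_0$ of $G$ with $U_0\cap N\leq V$, and put $U=U_0V$. Then $N$ normalises $U$ and $U\cap N=V$. The left $G$-module $W=k[G/U]$ is also a free right $kP$-module, of rank $r=[G:NU]$. As an $(N,P)$-bimodule it is a sum of $r$ copies of $kP$, in each of which the left action is twisted by an automorphism of $N$. By Shapiro's lemma $T_n(W)$ is a sum of copies of $H_n(V)$, on which right multiplication by $x\in P$ acts as conjugation by $x^{-1}$. So right multiplication by each $u_l$ induces the zero map on $T_n(W)$.

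Fix $j$ and consider the $G$-modules
$$\bar W=W/WI^{j+1},\qquad W'=\bar WI^j,\qquad W''=W'\cap\bar W\mathfrak a.$$
The group $N$ acts trivially on $W'$, and
$$\dim W'=ra_j,\qquad\dim W'/W''=rb_j,\qquad\dim\bar W/W'=r(a_0+\dots+a_{j-1}).$$
Let $J$ be the image of $T_n(W')\to T_n(\bar W)$. The kernel of this map is a quotient of $T_{n+1}(\bar W/W')$. By \eqref{eq_neighbours} and \eqref{eq_trivial},
$$e(J)\geq gra_j-hr(a_0+\dots+a_{j-1}).$$

On the other hand, the $G$-homomorphism $W^m\to\bar W$ given by $(v_l)\mapsto\sum v_lu_l$ has image $\bar W\mathfrak a$ and induces zero on $T_n$. The cokernel of $T_n(W^m)\to T_n(\bar W\mathfrak a)$ embeds in $T_{n-1}$ of a finite module, so it has multiplicity zero. Hence the image of $T_n(\bar W\mathfrak a)$ in $T_n(\bar W)$ has multiplicity zero, and so does the image of $T_n(W'')$. It follows that
$$e(J)\leq e(T_n(W'/W''))=grb_j.$$
This proves \eqref{eq_GS}.

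Put $\tau=g/(2g+2h)$. Multiplying \eqref{eq_GS} by $\tau^j$ and summing over $j$, we obtain
\begin{equation}\label{eq_half}
\frac{\sum b_j\tau^j}{\sum a_j\tau^j}\ \geq\ 1-\frac hg\cdot\frac{\tau}{1-\tau}\ \geq\ \frac12.
\end{equation}

Let $p^s$ be the order of the image of $\bar X$ in $P/D_w(P)$. Choose $x_1,x_2,\ldots\in P$ lifting a homogeneous basis of $\bigoplus_iD_i(P)/D_{i+1}(P)$, and let $w_1,w_2,\dots$ be their degrees. We can do this so that $s$ of the $x_i$ lie in $\bar X$ and have degree less than $w$. Call these elements distinguished. By Jennings' theorem \cite{Jennings}, the products
$$\prod_i(x_i-1)^{\alpha_i},\qquad0\leq\alpha_i<p,\qquad\sum\alpha_iw_i=j,$$
form a basis of $I^j/I^{j+1}$. Such a product lies in $\mathfrak a$ if at least $L$ of the distinguished exponents are non-zero.

Regard the $\alpha_i$ as independent random variables, where $\alpha_i$ takes the value $\alpha$ with probability proportional to $\tau^{\alpha w_i}$. The left side of \eqref{eq_half} is at most the probability that fewer than $L$ distinguished exponents are non-zero. Each distinguished exponent vanishes with probability at most $(1+\tau^w)^{-1}$. Therefore
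$$\frac12\leq\sum_{l<L}\binom sl(1+\tau^w)^{l-s}.$$
The right side tends to zero as $s\to\infty$, and $\tau$ does not depend on $V$ or $X$. So $s$ is bounded in terms of $L$ and $w$.
\end{proof}

\begin{Corollary}\label{cor_thin}
Every nilpotent normal subgroup of $N$ is thin in $N$.
\end{Corollary}
\begin{proof}
By Corollary \ref{cor_nilpotent_action} and Proposition \ref{prop_GS}, the order of its image in $N/VD_w(N)$ is bounded independently of $V$. The group $N/D_w(N)$ is the inverse limit of these quotients.
\end{proof}

\section{Admissible normal subgroups}\label{section_main}

\subsection{The abelian factor}

\begin{Lemma}\label{lemma_layers}
Let $N$ be admissible, with subgroups $C\leq B$ as in the definition, and assume that $B$ is thin in $N$. Then $F=B/C$ has a finite series of $N$-submodules in which each factor $A$ is torsion-free or elementary abelian, and $A/pA$ is a small $k[[N/B]]$-module.
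\end{Lemma}
\begin{proof}
Choose $a\geq2$ with $\gamma_a(N)\leq B$, and put $Y=F/pF$. We check the hypothesis of Lemma \ref{lemma_PBW}. Fix $j$, let $B_j$ be the preimage of $Y_j$ in $B$, and put $P=N/B_j$. This group is nilpotent, of class $c$ say, and $\gamma_a(P)^p=1$. By (N1) we have $[X^{p^{m+c}},P]\leq[X,P]^{p^m}$ for every normal subgroup $X$ of $P$. Applying this $a-1$ times, we get
$$P^{p^{1+(a-1)c}}\leq\zeta_{a-1}(P).$$
So $D_w(P)\leq\zeta_{a-1}(P)$ for large $w$. The subspace $(B/B_j)\cap D_w(P)$ of $Y/Y_j=B/B_j$ is then annihilated by $I^a$, and it is open because $B$ is thin. By Lemma \ref{lemma_PBW}, the module $Y_{2a}$ is bounded and $Y$ is small.

Next, $F$ has bounded torsion. This is one of the two alternatives in the definition. In the other alternative $N/B$ has bounded torsion, and Lemma \ref{lemma_thin_fg} applied to $N/B_{2a}$ shows that $Y/Y_{2a}$ is finite. Then $Y$ is bounded. By Nakayama's lemma $F$ is finitely generated over a Noetherian ring $\ZZ_p[[K]]$, and so it has bounded torsion in this case too.

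Let the torsion subgroup $T$ of $F$ have exponent $p^e$. We take the series
$$F\geq T\geq pT\geq\dots\geq p^eT=0.$$
The group $F/T$ is torsion-free, and its reduction modulo $p$ is a quotient of $Y$. The module $T$ embeds in $F/p^eF$, which is filtered by the quotients $p^iF/p^{i+1}F$ of $Y$. Hence each $p^iT/p^{i+1}T$ is small.
\end{proof}

Recall the natural descriptions of the homology of such factors. If $A$ is torsion-free abelian, then $H_t(A)=\Lambda^t(A/pA)$. If $A$ is elementary abelian, then $H_t(A)=\bigoplus_{i+2j=t}\Lambda^iA\ctimes\Gamma^jA$ for odd $p$, and $H_t(A)=\Gamma^tA$ for $p=2$. These follow from the finitely generated case by passing to the limit.

For a submodule $Y'\subseteq Y$, the module $\Lambda^iY$ has a finite filtration with factors $\Lambda^jY'\ctimes\Lambda^{i-j}(Y/Y')$, and similarly for divided powers. Choose for each $A/pA$ in Lemma \ref{lemma_layers} a series that shows it to be small, and let $E_1,\dots,E_r$ be all the bounded factors of these series. We conclude:
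\begin{itemize}
\item[$(*)$] For each factor $A$ and each $t$, the $N$-module $H_t(A)$ has a finite filtration with factors $\Psi\ctimes\Delta$, where $\Psi$ is a monomial of degree at most $t$ in $E_1,\dots,E_r$, and $N$ acts trivially on $\Delta$.
\end{itemize}

\subsection{The main results}

\begin{Theorem}\label{theorem_fg}
Let $G$ be of type $FP_{d+1}$, and let $N$ be an admissible normal subgroup such that $G/N$ is analytic of dimension $d$. Then $N$ is finitely generated.
\end{Theorem}
\begin{proof}
Suppose not, and let $n$ be as in Section \ref{section_GS}. The subgroup $B$ is nilpotent, since $B/C$ is abelian and $C\leq\zeta_i(N)$. So $B$ is thin by Corollary \ref{cor_thin}, and Lemma \ref{lemma_layers} applies. Let $E_1,\dots,E_r$ be as in $(*)$.

\emph{Step 1: the choice of $X$.} Let $M$ be the intersection of $BD_2(N)$ with the kernel of the action of $N$ on $\bigoplus E_l$. Then $B\leq M$. The group $P=N/M$ is nilpotent and acts on each $E_l$. It has bounded torsion, by Lemma \ref{lemma_faithful} and because $N/BD_2(N)$ has exponent $p$. It is not finitely generated, because $N/D_2(N)$ is infinite and $B$ is thin.

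Choose a finitely generated $K\leq P$ over which all the $E_l$ are finitely generated. Let $Z$ and $S$ be given by Lemma \ref{lemma_directions}. The subgroup $ZS$ is normal in $P$, and we let $X$ be its preimage in $N$.

The group $Z$ acts on the $E_l$ by $K$-automorphisms, and $[Z,Z]\leq Z\cap S$. There are only finitely many monomials $\Psi$ of degree at most $n$. By Lemmas \ref{lemma_monomial} and \ref{lemma_noetherian} there is a subgroup $Z_0$ of finite rank, with $Z\cap S\leq Z_0\leq Z$, such that $Z$ acts nilpotently on $H_t(Z_0,\Psi)$ for all these $\Psi$ and all $t\leq n$. The subgroup $R=Z_0S$ is normal in $P$ and has finite rank. Let $\mathcal V$ be the set of open normal subgroups of $N$ that contain the preimage of $R$.

\emph{Step 2: the length of the action of $X$ on $H_n(V)$ is bounded for $V\in\mathcal V$.} Choose a series
$$M=M_0\geq M_1\geq\dots\geq M_u=1$$
of normal subgroups of $N$ that passes through $B$ and $C$, as follows. Between $B$ and $C$ it is the series of Lemma \ref{lemma_layers}. All its other factors are centralised by $N$. This is possible because $N/B$ is nilpotent and $C\leq\zeta_i(N)$. Then $(*)$ holds for every factor $M_j/M_{j+1}$.

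We prove the following statement by induction on $j$:
\begin{quote}
There is $L_j$ such that $X$ acts with length at most $L_j$ on $H_s(V/M_j,\Psi)$ whenever $V\in\mathcal V$ and $\Psi$ is a monomial with $s+\deg\Psi\leq n$.
\end{quote}
For $j=0$, consider the series $Z_0\trianglelefteq R\trianglelefteq V/M$. We have $[Z,R]\leq Z_0$, since $Z$ centralises $S$, and $[Z,V/M]\leq S\leq R$. Two applications of Lemma \ref{lemma_up} bound the length of the action of $Z$ on $H_s(V/M,\Psi)$ independently of $V$. The group $S$ lies in $V/M$ and so acts trivially on this homology. The same bound therefore holds for $X$.

For the inductive step, note that $M_j$ acts trivially on $\Psi$. So there is an $N$-equivariant spectral sequence
$$H_s\bigl(V/M_j,\ H_t(M_j/M_{j+1})\ctimes\Psi\bigr)\Longrightarrow H_{s+t}(V/M_{j+1},\Psi).$$
Let $s+t+\deg\Psi\leq n$. By $(*)$ the coefficient module has a finite filtration, independent of $V$, with factors $\Psi'\ctimes\Delta$, where $s+\deg\Psi'\leq n$ and $\Delta$ has trivial action. The group $X$ acts with length at most $L_j$ on
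$$H_s(V/M_j,\Psi'\ctimes\Delta)=H_s(V/M_j,\Psi')\ctimes\Delta.$$
The long exact sequences of the filtration, followed by the spectral sequence, give a bound $L_{j+1}$ that does not depend on $V$.

Taking $j=u$ and $\Psi=k$, we see that $X$ acts on $H_n(V)$ with length at most $L_u$ for every $V\in\mathcal V$.

\emph{Step 3.} Fix $w$. By Proposition \ref{prop_GS}, the images of $X$ in the groups $N/VD_w(N)$, for $V\in\mathcal V$, have bounded order. The inverse limit of these groups is $P/RD_w(P)$, so $Z$ has finite image in it. The finitely generated group $R$ has finite image in $P/D_w(P)$. Hence $Z$ has finite image in $P/D_w(P)$. This holds for every $w$, so $Z$ is thin, contrary to its choice.
\end{proof}

\begin{Theorem}\label{theorem_rank}
Let $G$ be of type $FP_\infty$, and let $N$ be an admissible normal subgroup such that $G/N$ has finite rank. Then $G$ has finite rank.
\end{Theorem}
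\begin{proof}
By Theorem \ref{theorem_fg}, $N$ is finitely generated. Choose $a$ with $\gamma_a(N)\leq B$. The group $N/\gamma_a(N)$ is finitely generated and nilpotent, so $G/\gamma_a(N)$ has finite rank. The normal subgroup $\gamma_a(N)$ of $G$ is nilpotent, and hence admissible. By Theorem \ref{theorem_fg} again it is finitely generated. So it has finite rank, and so does $G$.
\end{proof}

\begin{Corollary}
Let $G$ be of type $FP_\infty$, with normal subgroups $B\leq N$ such that $B$ is abelian, $N/B$ is nilpotent and $G/N$ has finite rank. If $B$ or $N/B$ has bounded torsion, then $G$ has finite rank. In particular, this holds if $G$ has bounded torsion.
\end{Corollary}
\begin{proof}
Take $C=1$.
\end{proof}

\begin{Corollary}
Let $G$ be of type $FP_\infty$, and let $G/N$ have finite rank. If $N/\zeta_i(N)$ is metabelian for some $i$, then $G$ has finite rank. In particular, a group of type $FP_\infty$ with $[G''',G',\dots,G']=1$ has finite rank.
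\end{Corollary}
\begin{proof}
Take $C=\zeta_i(N)$ and $B=N'C$. Since $G$ is finitely generated, $H_1(N,\ZZ_p)$ is a finitely generated module over the Noetherian ring $\ZZ_p[[G/N]]$. Its quotient $N/B$ therefore has bounded torsion, and $N$ is admissible. For the last assertion take $N=G'$.
\end{proof}

\begin{Remark}\label{remark_sharp}
Metabelian groups of the kind studied in \cite{King,Kochloukova} show that type $FP_d$ is not enough in Theorem \ref{theorem_fg}. Let $p>d\geq1$, and let the $i$-th generator of $Q=\ZZ_p^d$ act on $N=k[[t]]$ as multiplication by $1+it$. For $m\leq d$, the module of $Q$-coinvariants of $N^{\ctimes m}=k[[t_1,\dots,t_m]]$ is the quotient by the ideal generated by the elements $\prod_j(1+it_j)-1$, where $1\leq i\leq d$. By the Vandermonde determinant this ideal is generated by the elementary symmetric polynomials, so the quotient is finite. Hence $H_m(N)$ is finitely generated over $k[[Q]]$ for $m\leq d$, and $N\rtimes Q$ is of type $FP_d$. The group $N$ is not finitely generated.
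\end{Remark}

\begin{Remark}
The argument does not cover all metanilpotent groups $N$. If $N$ acts non-nilpotently on $B'$, the lower central factors of $B$ are quotients of tensor powers of $B/B'$ by submodules that are stable only under the diagonal action. These quotients need not be modules over the ring $\RR$ of Lemma \ref{lemma_monomial}, and Step 2 does not apply to them. We leave this case, and the general problem, open.
\end{Remark}

\end{document}
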